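\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\TC}{{\sf{TC}}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}

\begin{document}

\title[Sequential parametrized motion planning among obstacles]{Sequential parametrized motion planning among obstacles: a short computation of its complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fadell--Neuwirth bundle describes $n$ robots moving in $\rr^d$ among $m$ obstacles whose positions are not known in advance. Farber and Paul proved that its $r$-th sequential parametrized topological complexity is $rn+m-1$ for $d$ odd and $rn+m-2$ for $d$ even. We give a short proof for all $d\ge 2$, starting from the definition. The upper bound comes from a motion along three line segments and the pigeonhole principle. The lower bound comes from placing the robots and obstacles on concentric spheres, and it needs only the cohomology of a product of spheres.
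\end{abstract}

\maketitle

\section{Introduction}

A robot that works without supervision needs a rule for turning a task into a motion. Usually no such rule depends continuously on the task, and Farber's topological complexity \cite{Far03} counts the continuous rules needed to handle all tasks. Rudyak \cite{Rud} extended this invariant to tasks consisting of $r$ states to be visited in order. Cohen, Farber and Weinberger \cite{CFW21} extended it to tasks that also specify external conditions, such as the positions of obstacles.

Farber and Paul \cite{FP1} combined the two extensions in the \emph{sequential parametrized topological complexity} $\TC_r[p:E\to B]$. For $n\ge1$ robots among $m\ge2$ obstacles in $\rr^d$, and for $r\ge2$, its value is
\begin{equation}\label{main}
\TC_r[p:F(\rr^d,m+n)\to F(\rr^d,m)]=
\begin{cases}
rn+m-1,& d\ge 3\text{ odd},\\
rn+m-2,& d\ge 2\text{ even}.
\end{cases}
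\end{equation}
The cases $d$ odd and $d=2$ are the main results of \cite{FP1} (Theorems 8.1 and 9.2), and the remaining even dimensions were settled in \cite{FP2}. For $r=2$ see the earlier papers \cite{CFW21,CFW22,FW}.

The lower bounds in \cite{FP1} start from the cohomology ring of configuration space. The Leray--Hirsch theorem supplies a basis for the cohomology of the space of tasks, and one basis element is traced through the expansion of a long product. The upper bounds there use Schwarz's dimension--connectivity estimate, with a further splitting argument in the plane. In \cite{FP2} the upper bound comes from an algorithm which stratifies the space of tasks and steers one robot at a time along semicircles; a theorem on ANRs \cite{Gar} then converts the strata into open sets. For $d=2$, Grant \cite{Gra} (when $r=2$) and Daundkar \cite{Dau} gave alternative proofs using cohomological dimensions of groups. Formula (\ref{main}) has also been extended to robots with unequal numbers of targets \cite{DPS}.

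In this paper we prove (\ref{main}) without any of these tools. Put $N=rn+m-1$. In \S\ref{sec:park} we write down an open cover and a piecewise linear motion on each of its sets. In \S\ref{sec:spheres} we map $(S^{d-1})^N$ into the space of tasks so that every motion planning rule yields homotopies between all $N$ coordinate projections. Neither section depends on the parity of $d$, and the two cases of (\ref{main}) follow in a few lines each. The only facts we take from algebraic topology are the relative cup product and the K\"unneth formula. The proof also covers $m=1$, where the bundle is trivial and the answer is due to Gonz\'alez and Grant \cite{GG}.

Several ingredients are borrowed. Projecting to a line, separating equal projections by a small shift, and letting the line vary when $d$ is even all appear in \cite{FW,FP2}; for algorithms of this kind without obstacles see \cite{Far18,MT}. Products of spheres formed by orbiting points are a classical source of cycles in configuration spaces \cite{FH,Sin}, and a lower bound for the ordinary topological complexity of these spaces was obtained from a retract in \cite{MT}. The final cup products are those used for spheres in \cite{Rud}. To our knowledge, the new points are the reduction to a single sphere in Lemma \ref{lm:spheres} and the open cover in Lemma \ref{lm:cover}.

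\section{Preliminaries}

\subsection*{Sequential parametrized topological complexity}
Let $p:E\to B$ be a fibration, and fix $r\ge2$ and times $0\le t_1<\dots<t_r\le1$. Write $E^r_B$ for the space of $r$-tuples of points lying in a common fibre, and $E^I_B$ for the space of paths $I=[0,1]\to E$ lying in a single fibre. Define
$$\Pi_r:E^I_B\to E^r_B,\qquad \Pi_r(\alpha)=(\alpha(t_1),\dots,\alpha(t_r)).$$
By a \emph{local domain} we mean an open subset of $E^r_B$ over which $\Pi_r$ has a continuous section. The number $\TC_r[p:E\to B]$ is the least $k$ such that $k+1$ local domains cover $E^r_B$. When $B$ is a point, this is Rudyak's invariant $\TC_r(E)$.

\subsection*{The Fadell--Neuwirth bundle}
From now on $d\ge2$, $m\ge1$, $n\ge1$, and
$$p:E=F(\rr^d,m+n)\to B=F(\rr^d,m)$$
is the bundle of \cite{FN}. Thus a point of $E$ is a list $(o_1,\dots,o_m,z_1,\dots,z_n)$ of distinct points of $\rr^d$, and $p$ keeps the first $m$ of them. The $o_i$ are the obstacles and the $z_j$ are the robots; we refer to both as \emph{bodies}.

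A point $C\in E^r_B$ consists of $r$ \emph{states} with common obstacles,
$$e_l=(o_1,\dots,o_m,z^l_1,\dots,z^l_n)\in E,\qquad l=1,\dots,r.$$
We call the points $o_i$ and $z^l_j$ the \emph{entries} of $C$. Positions of robots in different states are allowed to coincide. Counted with their labels, there are $N+1$ entries, where
$$N=rn+m-1\ge2.$$

\section{Parking the robots}\label{sec:park}

Let $\delta=\delta(C)$ be the least distance between two bodies in the same state, the minimum being taken over all $r$ states of $C$. This is a positive continuous function on $E^r_B$. Let $v=v(C)$ and $w=w(C)$ be orthogonal unit vectors in $\rr^d$ depending continuously on $C$; they will be chosen in \S\ref{sec:odd} and \S\ref{sec:even}. Define the \emph{height} of a point $x\in\rr^d$ by
$$h(x)=\langle x,v\rangle/\delta .$$
For $0<c<1/n$, let $U_c\subset E^r_B$ be the set of all $C$ in which no two entries have heights differing by one of the numbers $c,2c,\dots,nc$. It is an open set.

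\begin{lemma}\label{lm:park}
The set $U_c$ is a local domain.
\end{lemma}

\begin{proof}
Let $C\in U_c$ and put $R=\max_i|o_i|$. Starting from a state $e_l$, move all the robots simultaneously through three linear stages:
$$z^l_j\ \longrightarrow\ z^l_j+jc\,\delta v\ \longrightarrow\ (R+j)w+\bigl(h(z^l_j)+jc\bigr)\delta v\ \longrightarrow\ (R+j)w .$$
No collision occurs. In the first stage the vector between any two bodies changes by at most $nc\delta<\delta$. Throughout the second stage robot $j$ has height $h(z^l_j)+jc$. Since $C\in U_c$, these heights differ from each other and from the heights of the obstacles. Throughout the third stage robot $j$ has $w$-coordinate $R+j$, while every obstacle has $w$-coordinate at most $R$.

We have obtained a path $\gamma_l\in E^I_B$ which starts at $e_l$ and depends continuously on $C$. Its endpoint does not depend on $l$. To define a section, run $\gamma_l$ and then the reverse of $\gamma_{l+1}$ during $[t_l,t_{l+1}]$, and stay at rest before $t_1$ and after $t_r$.
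\end{proof}

\begin{lemma}\label{lm:cover}
Put $c_k=(2nN)^{-k}$.

{\rm (A)} The sets $U_{c_1},\dots,U_{c_{N+1}}$ cover $E^r_B$.

{\rm (B)} If every $C\in E^r_B$ has two entries whose heights differ by at least $1$, then $U_{c_1},\dots,U_{c_N}$ already cover $E^r_B$.
\end{lemma}

\begin{proof}
List the $N+1$ heights of the entries of $C$ in nondecreasing order, and consider the $N$ gaps between neighbours. A difference $D>0$ of two heights is a sum of at most $N$ gaps, so some gap lies in $[D/N,D]$. Hence, if $C\notin U_{c_k}$, some gap lies in
$$J_k=[c_k/N,\ nc_k].$$
Since $nc_k=c_{k-1}/(2N)$, the intervals $J_1,J_2,\dots$ are disjoint and lie below $1/N$. The $N$ gaps cannot meet $N+1$ disjoint intervals, which proves (A). In case (B) one gap is at least $1/N$, and the other $N-1$ gaps cannot meet all of $J_1,\dots,J_N$.
\end{proof}

\section{Configurations on concentric spheres}\label{sec:spheres}

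Let $T=(S^{d-1})^N$, with coordinate projections $u_1,\dots,u_N:T\to S^{d-1}$. Rename the entries of a point of $E^r_B$ as $x_0,\dots,x_N$, in any fixed order with
$$x_0=z^1_1,\qquad x_1=o_1,\qquad x_N=z^2_1 .$$
Put $\varepsilon_k=-1$ if $x_k$ is a position of the first robot, and $\varepsilon_k=1$ otherwise. Define $\Phi:T\to E^r_B$ by
$$x_0=0,\qquad x_k=\varepsilon_k\,k\,u_k\quad(k=1,\dots,N).$$
These points are distinct because $|x_k|=k$, so $\Phi$ does take values in $E^r_B$.

As an illustration, take one robot, two obstacles and $r=2$. The robot starts at the origin and sees the obstacles in the directions $u_1$ and $u_2$. It finishes at $-3u_3$, outside the spheres carrying the obstacles, and from there it sees both of them, up to homotopy, in the direction $u_3$. A motion of the robot therefore deforms both $u_1$ and $u_2$ into $u_3$. The general case is similar.

\begin{lemma}\label{lm:spheres}
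If $U\subset E^r_B$ is a local domain, then the restrictions of $u_1,\dots,u_N$ to $V=\Phi^{-1}(U)$ are all homotopic.
\end{lemma}

\begin{proof}
As $\rr^d-\{0\}$ retracts onto $S^{d-1}$, it suffices to find homotopies of maps $V\to\rr^d-\{0\}$. We use two kinds.
\begin{enumerate}
\item[(a)] For $i<k$ we have $x_k-x_i\simeq x_k\simeq\varepsilon_ku_k$, since $x_k-tx_i\neq0$ for $t\in[0,1]$.
\item[(b)] The vector from one body to another in the state $e_l$ is homotopic to the vector between the same bodies in any other state $e_{l'}$. Indeed, the section over $U$ moves one state to the other without collisions.
\end{enumerate}

First we look from the first robot. Take any other body, and let $x_k$ and $x_{k'}$ be its positions in $e_1$ and $e_2$ (so $k=k'$ for an obstacle). Then $k>0$, $\varepsilon_k=1$ and $k'<N$. By (a) and (b),
$$u_k\ \simeq\ x_k-x_0\ \simeq\ x_{k'}-x_N\ \simeq\ -\varepsilon_Nu_N\ =\ u_N .$$
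Thus $u_k\simeq u_N$ whenever $x_k$ is an obstacle or one of $z^1_2,\dots,z^1_n$.

Next we look from the first obstacle. If $x_k$ and $x_{k'}$, with $k,k'\ge2$, are two positions of the same robot, then
$$\varepsilon_ku_k\ \simeq\ x_k-x_1\ \simeq\ x_{k'}-x_1\ \simeq\ \varepsilon_{k'}u_{k'} .$$
Since $\varepsilon_k=\varepsilon_{k'}$, we get $u_k\simeq u_{k'}$. This links each $z^l_j$ with $j\ge2$ to $z^1_j$, and each $z^l_1$ with $l\ge2$ to $z^2_1=x_N$. Hence $u_k\simeq u_N$ for every $k=1,\dots,N$.
\end{proof}

Let $a_k\in H^{d-1}(T;\mathbb Z)$ be the pull-back under $u_k$ of a fixed generator of $H^{d-1}(S^{d-1};\mathbb Z)$. Then $a_k^2=0$, and by the K\"unneth formula the products $a_{k_1}\cdots a_{k_s}$ with $k_1<\dots<k_s$ form a basis of $H^*(T;\mathbb Z)$.

\begin{corollary}\label{cor:lower}
If some product of $q$ classes of the form $a_k-a_N$ is nonzero, then $\TC_r[p:E\to B]\ge q$.
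\end{corollary}

\begin{proof}
This is Schwarz's argument \cite{Sch}. Suppose that $q$ local domains cover $E^r_B$, and let $V_1,\dots,V_q$ be their preimages under $\Phi$. By Lemma \ref{lm:spheres} the $i$-th factor of the product vanishes on $V_i$, so it lifts to $H^*(T,V_i)$. The product then lifts to $H^*(T,V_1\cup\dots\cup V_q)=0$, a contradiction.
\end{proof}

\section{Complexity of the Fadell--Neuwirth bundle; the odd-dimensional case}\label{sec:odd}

\begin{theorem}\label{thm:odd}
Let $d\ge3$ be odd, and let $m,n\ge1$ and $r\ge2$. Then
$$\TC_r[p:F(\rr^d,m+n)\to F(\rr^d,m)]=rn+m-1 .$$
\end{theorem}

\begin{proof}
Take $v$ and $w$ to be constant. Lemmas \ref{lm:park} and \ref{lm:cover}(A) give a cover by $N+1$ local domains, so $\TC_r[p:E\to B]\le N$.

The classes $a_k$ have even degree, so $(a_1-a_N)^2=-2a_1a_N$. As $a_N^2=0$, it follows that
$$(a_1-a_N)^2\prod_{k=2}^{N-1}(a_k-a_N)=-2\,a_1a_2\cdots a_N\neq0 .$$
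This product has $N$ factors, and Corollary \ref{cor:lower} gives $\TC_r[p:E\to B]\ge N$.
\end{proof}

\section{Complexity of the Fadell--Neuwirth bundle; the even-dimensional case}\label{sec:even}

\begin{theorem}\label{thm:even}
Let $d\ge2$ be even, and let $m,n\ge1$ and $r\ge2$. Then
$$\TC_r[p:F(\rr^d,m+n)\to F(\rr^d,m)]=rn+m-2 .$$
\end{theorem}

\begin{proof}
Identify $\rr^d$ with $\cc^{d/2}$ and take
$$v=\frac{o_1-z^1_1}{|o_1-z^1_1|},\qquad w=\sqrt{-1}\;v .$$
Then $h(o_1)-h(z^1_1)=|o_1-z^1_1|/\delta\ge1$. Lemmas \ref{lm:park} and \ref{lm:cover}(B) give a cover by $N$ local domains, so $\TC_r[p:E\to B]\le N-1$.

The product $\prod_{k=1}^{N-1}(a_k-a_N)$ contains the basis element $a_1\cdots a_{N-1}$ with coefficient $1$. Hence it is nonzero, and Corollary \ref{cor:lower} gives $\TC_r[p:E\to B]\ge N-1$.
\end{proof}

\begin{remark}
It is known \cite{Rud} that $\TC_N(S^{d-1})$ equals $N$ for $d$ odd and $N-1$ for $d$ even. The two theorems can therefore be stated as one formula:
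$$\TC_r[p:F(\rr^d,m+n)\to F(\rr^d,m)]=\TC_{rn+m-1}(S^{d-1}).$$
Lemma \ref{lm:spheres} proves the inequality $\ge$ here directly. Indeed, concatenating homotopies $u_1\simeq u_2\simeq\dots\simeq u_N$ over $V\subset T$ gives a continuous rule on $V$ for visiting $N$ points of the sphere in order. In this sense the dependence of (\ref{main}) on the parity of $d$ is inherited from the sphere of directions.
\end{remark}

\end{document}
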